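\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Least Squares and the Geometry of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst gap between cuts and flows in a graph equals the worst distortion needed to embed its shortest-path metrics in $\ell_1$. Bryant and Tupper extended this correspondence to hypergraphs, with \emph{diversities} in place of metrics. We give a short proof of their result which invokes neither linear programming duality nor a separation theorem. Each direction minimizes one sum of squares. The overloads of the best flow serve as hyperedge weights, and the errors of the best embedding serve as capacities and demands.
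\end{abstract}

\section{Introduction}

In ``Diversities and the Geometry of Hypergraphs'', Bryant and Tupper \cite{BT14} extend a basic fact about graphs: the largest ratio of minimum cut to maximum multi-commodity flow equals the largest $\ell_1$ distortion of a shortest-path metric. For graphs, one inequality is due to Linial et al.\ \cite{LLR95} and Aumann and Rabani \cite{AR98}, and the other to Gupta et al.\ \cite{GNRS04}. The hypergraph version underlies the sparsest cut algorithms of Jozefiak and Shepherd \cite{JS23}. Our aim is to derive it directly from the definitions.

Throughout, $H=(V,E)$ is a finite connected hypergraph with $|V|\ge2$. (Connectedness is implicit in \cite{BT14}, since otherwise no diversity is supported on $H$.) Let $\cS$ be the family of subsets of $V$ with at least two elements. Smaller sets cross no cut and need no connecting, so we take $E\subseteq\cS$. \emph{Capacities} $C$ and \emph{demands} $D$ are non-negative vectors indexed by $E$ and $\cS$ respectively.

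For $S\in\cS$, write $\cT_S$ for the family of minimal connected sub-hypergraphs containing $S$, each regarded as a set of hyperedges. A \emph{flow for $D$} consists of numbers $z_{t,S}\ge0$ with $\sum_{t\in\cT_S}z_{t,S}=D_S$ for each $S$. Its \emph{load} is the vector $L$ given by
\[
L_e=\sum_{S\in\cS}\ \sum_{t\in\cT_S:\,e\in t}z_{t,S}\qquad(e\in E).
\]
The \emph{maximum flow} is the largest $f$ such that $fD$ has a flow with $L\le C$. A set $U\subseteq V$ \emph{splits} $S$ if $S$ meets both $U$ and $V\setminus U$. The \emph{min-cut} is the least value of
\[
\frac{\sum\{C_e: U\text{ splits }e\}}{\sum\{D_S: U\text{ splits }S\}}
\]
over those $U$ for which the denominator is positive. The \emph{gap} of $(C,D)$ is the min-cut divided by the maximum flow. In speaking of the gap we always assume that $D\ne0$ and that the min-cut is positive, since otherwise the ratio reads $\infty/\infty$ or $0/0$.

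The next two statements are Theorems 1 and 2 of \cite{BT14}. Here $k_1(\delta)$ is the least distortion of an embedding of $\delta$ in $\ell_1$; Section~\ref{sec:div} recalls the terminology.

\begin{thm}\label{thm:one}
For any capacities $C$ and demands $D$, some diversity $\delta$ supported on $H$ has $k_1(\delta)$ at least as large as the gap of $(C,D)$.
\end{thm}

\begin{thm}\label{thm:two}
For any diversity $\delta$ supported on $H$, some pair $(C,D)$ of capacities and demands has gap exactly $k_1(\delta)$.
\end{thm}

Let $\gamma(H)$ be the supremum of the gaps, and let $k_1(H)$ be the supremum of $k_1(\delta)$ over diversities supported on $H$. We deduce both theorems from the following, which is the form the result takes in Section 5 of \cite{BT14}.

\begin{thm}\label{thm:three}
We have $\gamma(H)=k_1(H)<\infty$, and both suprema are attained.
\end{thm}

The proof in \cite{BT14} dualizes the flow program, converts the dual into a minimization over supported diversities, and expresses the min-cut as a minimization over $\ell_1$ diversities. For the converse it imports a duality lemma on convex cones from \cite{GNRS04}, and then transfers the resulting capacities onto hyperedges. The simplest earlier argument we know for graphs is that of Chakrabarti et al.\ \cite[Section~3]{CFW12}, which passes through a bilinear program and applies strong duality to two different linear programs.

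We need none of these programs. To find a flow, we minimize the sum of its squared overloads. To find an embedding, we minimize the sum of its squared errors. In each case the first derivative, together with the hypothesis on the other problem, shows that the minimum is zero. This already gives $\gamma(H)=k_1(H)$. The remaining work concerns two points that the argument in \cite{BT14} does not address: that the suprema are attained, and that Theorem~\ref{thm:two} holds with equality even when $k_1(\delta)<k_1(H)$.

The idea that least-squares residuals can stand in for dual variables is classical; see Dax's proof of Farkas' lemma \cite{Dax97}. The delicate step in that general setting, the existence of a minimizer, is immediate in ours. Squared overload is a case of the traffic potential of Beckmann et al.\ \cite{BMW56}. Liu \cite{Liu19} used it for multi-commodity flows in directed graphs, in connection with the feasibility criterion of Iri \cite{Iri71} and Onaga and Kakusho \cite{OK71}, and the flow half of our argument is essentially the same computation. We have not found elsewhere the companion minimization over cuts, or the resulting proof that gap equals distortion.

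Section~\ref{sec:div} collects the definitions and one lemma. Section~\ref{sec:main} contains the two minimizations. In Section~\ref{sec:exact} we pass from suprema to exact values and complete the proofs of Theorems~\ref{thm:one}--\ref{thm:three}.

\section{Diversities}\label{sec:div}

A \emph{diversity} on $V$ \cite{BT12} is a non-negative function $\delta$ on the subsets of $V$ which vanishes on sets with at most one element and satisfies $\delta(X\cup Z)\le\delta(X\cup Y)+\delta(Y\cup Z)$ whenever $Y\ne\emptyset$. As in \cite{BT14}, it may vanish on larger sets too. We treat diversities as vectors indexed by $\cS$. Inequalities between vectors hold coordinatewise, and a dot product is summed over $E$ when either factor is indexed by $E$. Three kinds of diversity will appear.

\begin{enumerate}
\item \emph{Hypergraph Steiner diversities.} For weights $w\in\R_{\ge0}^E$, put $w(t)=\sum_{e\in t}w_e$ and
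\[
\sigma_w(S)=\min_{t\in\cT_S}w(t).
\]
This is a diversity because connected sub-hypergraphs with a common vertex have a connected union. The diversities \emph{supported on $H$} are, by definition, those of the form $\sigma_w$.

\item \emph{Cut diversities.} For $\emptyset\ne U\subsetneq V$, let $\delta_U(S)$ be $1$ if $U$ splits $S$, and $0$ otherwise. From now on $U$ ranges over these proper non-empty subsets.

\item \emph{$\ell_1$ diversities.} These are the diversities induced by maps $\phi\colon V\to\R^m$ through
\[
\mu(S)=\sum_{i=1}^m\Bigl(\max_{v\in S}\phi_i(v)-\min_{v\in S}\phi_i(v)\Bigr).
\]
\end{enumerate}

As observed in \cite{BT14}, the $\ell_1$ diversities are exactly the sums $\sum_U\lambda_U\delta_U$ with $\lambda\ge0$. Indeed, the coordinate $\lambda_U\mathbf{1}_U$ contributes $\lambda_U\delta_U$ to $\mu$. Conversely, a coordinate $\phi_i$ with values $r_0<\dots<r_p$ contributes $\sum_{j=1}^p(r_j-r_{j-1})\,\delta_{\{v:\phi_i(v)\ge r_j\}}$.

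The \emph{distortion} $k_1(\delta)$ is the infimum of those $k\ge1$ such that $\delta\le\mu\le k\delta$ for some $\ell_1$ diversity $\mu$. When finite, it is attained by compactness, since $\sum_U\lambda_U=\mu(V)\le k\delta(V)$.

\begin{lem}\label{lem:basic}
Let $w\in\R_{\ge0}^E$.
\begin{enumerate}
\item[(i)] An $\ell_1$ diversity $\mu$ satisfies $\mu\le\sigma_w$ if and only if $\mu\le w$ on $E$.
\item[(ii)] The load of any flow for $D$ satisfies $D\cdot\sigma_w\le L\cdot w$. Equality holds if $w(t)=\sigma_w(S)$ whenever $z_{t,S}>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $U$ splits $S$, then it splits a hyperedge of each $t\in\cT_S$, because $t$ is connected. So $\mu(S)\le\sum_{e\in t}\mu(e)$ holds for cut diversities, and hence for all $\ell_1$ diversities. This gives ``if'', and $\sigma_w(e)\le w_e$ gives ``only if''.

(ii) We have $L\cdot w=\sum_{S,t}z_{t,S}\,w(t)$ and $D\cdot\sigma_w=\sum_{S,t}z_{t,S}\,\sigma_w(S)$.
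\end{proof}

Every gap lies in $[1,\infty)$. For if $f$ is the maximum flow, then the lemma with $w_e=\delta_U(e)$ gives $fD\cdot\delta_U\le C\cdot\delta_U$, so $f$ is at most the min-cut. And if the min-cut is positive, then no component of the hypergraph $(V,\{e:C_e>0\})$ splits a set of positive demand, so $f>0$.

\section{Flows and embeddings}\label{sec:main}

A pair $(C,D)$ satisfies the \emph{cut condition} if $D\cdot\delta_U\le C\cdot\delta_U$ for all $U$. In that case $D\cdot\mu\le C\cdot\mu$ for every $\ell_1$ diversity $\mu$.

Rescaling $C$ to make the min-cut $1$ does not change the gap, so statement (a) below says that $\gamma(H)\le k$. By Lemma~\ref{lem:basic}(i), statement (b) says that $k_1(H)\le k$. The proposition therefore asserts that $\gamma(H)=k_1(H)$.

\begin{prop}\label{prop:main}
For each real $k\ge1$, statements (a) and (b) are equivalent.
\begin{enumerate}
\item[(a)] Whenever $(C,D)$ satisfies the cut condition, $D$ has a flow with load $L\le kC$.
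\item[(b)] For every $w\in\R_{\ge0}^E$, some $\ell_1$ diversity $\mu$ has $\mu\ge\sigma_w$ on $\cS$ and $\mu\le kw$ on $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $x_+$ for the coordinatewise positive part of a vector $x$, and $\|\cdot\|$ for the Euclidean norm. The function $\|x_+\|^2=x_+\cdot x$ is differentiable, with gradient $2x_+$.

\medskip
\noindent(b)$\Rightarrow$(a). Let $(C,D)$ satisfy the cut condition. The flows for $D$ form a non-empty compact set. Choose one which minimizes $\|w\|^2$, where
\[
w=(L-kC)_+ .
\]
If $z_{t,S}>0$ then we may move flow from $t$ to any $t'\in\cT_S$, and this changes $\|w\|^2$ at the initial rate $2(w(t')-w(t))$. The rate cannot be negative, so $w(t)=\sigma_w(S)$. Now take the $\mu$ that (b) provides for these weights $w$. Lemma~\ref{lem:basic}(ii) and the cut condition give
\[
L\cdot w=D\cdot\sigma_w\le D\cdot\mu\le C\cdot\mu\le kC\cdot w .
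\]
Hence $\|w\|^2=(L-kC)\cdot w\le0$. So $w=0$, which means that $L\le kC$.

\medskip
\noindent(a)$\Rightarrow$(b). Given $w$, choose $\mu=\sum_U\lambda_U\delta_U$, with $\lambda\ge0$, to minimize $\|C\|^2+\|D\|^2$, where
\[
C=(\mu-kw)_+\ \text{ on }E,\qquad D=(\sigma_w-\mu)_+\ \text{ on }\cS .
\]
The minimum exists because the objective tends to infinity with $\|\lambda\|$: each $U$ splits some hyperedge $e$, and then $C_e\ge\lambda_U-kw_e$.

Increasing $\lambda_U$ changes the objective at the initial rate $2(C\cdot\delta_U-D\cdot\delta_U)$, so $(C,D)$ satisfies the cut condition. By (a) and Lemma~\ref{lem:basic}(ii), it follows that $D\cdot\sigma_w\le kC\cdot w$. Shrinking $\mu$ to $(1-\varepsilon)\mu$ changes the objective at the initial rate $2(D\cdot\mu-C\cdot\mu)$, so also $C\cdot\mu\le D\cdot\mu$. Adding these two inequalities,
\[
\|C\|^2+\|D\|^2=C\cdot(\mu-kw)+D\cdot(\sigma_w-\mu)\le0 .
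\]
So $C$ and $D$ vanish, which is what (b) requires of $\mu$.
\end{proof}

The same proof works if the demands, and the condition $\mu\ge\sigma_w$, are restricted to any subfamily of $\cS$. For a graph and the family of all pairs, it gives the metric theorem of \cite{LLR95,GNRS04}.

\section{Extremal and intermediate values}\label{sec:exact}

Flows can be added, and so can $\ell_1$ diversities. This reduces each of (a) and (b) to finitely many cases, through an elementary fact going back to Minkowski: \emph{the non-negative solutions of a finite system of weak homogeneous linear inequalities are the non-negative combinations of finitely many of them.} To see this, note that the solutions with coordinate sum $1$ form a bounded polyhedron. Each point of a face of positive dimension lies on a segment with both ends in smaller faces. By induction, every point is a convex combination of the finitely many vertices. We apply this to two cones whose graph versions appear in \cite{CFW12}.

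\begin{proof}[Proof of Theorem~\ref{thm:three}]
Proposition~\ref{prop:main} gives $\gamma(H)=k_1(H)$.

Take finitely many generators $(C^i,D^i)$ for the cone of pairs satisfying the cut condition, and let $k<\infty$ be the largest gap among those with $D^i\ne0$. Each $D^i$ has a flow with load at most $kC^i$. Non-negative combinations of these flows show that (a) holds for $k$. Thus $\gamma(H)=k$ is finite and attained.

Likewise, take finitely many generators $(w^j,y^j)$ for the cone of pairs $(w,y)\in\R_{\ge0}^E\times\R_{\ge0}^{\cS}$ with $y_S\le w(t)$ for all $S\in\cS$ and $t\in\cT_S$. Let $k'=\max_j k_1(\sigma_{w^j})$, which is at most $k_1(H)<\infty$. There are $\ell_1$ diversities $\mu^j\ge\sigma_{w^j}\ge y^j$ with $\mu^j\le k'w^j$ on $E$. Given any weights $w$, write $(w,\sigma_w)=\sum_j\alpha_j(w^j,y^j)$ with $\alpha\ge0$. Then $\mu=\sum_j\alpha_j\mu^j$ shows that (b) holds for $k'$. Thus $k_1(H)=k'$ is attained.
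\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Theorem~\ref{thm:three}, some $\delta$ supported on $H$ has $k_1(\delta)=\gamma(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Theorem~\ref{thm:three} we have $1\le k_1(\delta)\le\gamma(H)$, and some pair $(C,D)$ has gap $\gamma(H)$. It is enough to show that every number in $[1,\gamma(H)]$ is a gap.

Regard $C$ also as a demand vector, equal to zero outside $E$. Letting each hyperedge carry its own demand gives a flow for $C$ with load $C$. As the min-cut of $(C,C)$ is $1$, this pair has gap $1$.

For $s\ge0$, let $a(s)$ and $b(s)$ be the reciprocals of the maximum flow and the min-cut of $(C,D+sC)$. Then
\[
b(s)=\max_{U:\,C\cdot\delta_U>0}\frac{(D+sC)\cdot\delta_U}{C\cdot\delta_U}=b(0)+s,
\]
while $a(s)$ is the least $a$ such that $D+sC$ has a flow with load at most $aC$. By discarding flow, or by adding a multiple of the flow for $C$ just described, we get $a(s)\le a(s+h)\le a(s)+h$ for $h\ge0$. So the gap $a(s)/b(s)$ is continuous in $s$. It equals $\gamma(H)$ at $s=0$, and it tends to $1$ as $s\to\infty$ because
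\[
1\le\frac{a(s)}{b(s)}\le\frac{a(0)+s}{b(0)+s}.
\]
It therefore takes every value in $(1,\gamma(H)]$.
\end{proof}

\end{document}
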